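\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}

\title{Eight surfaces and a torus: an elementary proof of Swartz's theorem on minimal crystallizations of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Swartz proved that a minimal crystallization of $L(2k,q)$, where $2k=qr+1$, has $4(q+r)$ tetrahedra. We give a short proof from first principles. Every crystallization of this space carries eight connected surfaces whose nonorientable genera add up to the number of tetrahedra. Following the slope of their level curves on a Heegaard torus shows that each has genus at least $(q+r)/2$. Stacking tetrahedra on the two sides of the same torus attains the bound.
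\end{abstract}

A crystallization builds a closed three-manifold from tetrahedra which all have the same four vertices. Small crystallizations can be found by experiment, but it is much harder to show that nothing smaller exists. For singular triangulations, Jaco, Rubinstein and Tillmann \cite{JRT} obtained sharp lower bounds from surfaces dual to $\ZZ/2\ZZ$-cocycles. Swartz \cite{Sw} added the idea of averaging over all the cocycles in a cohomology class. He proved that for odd positive $q$ and $r$ the least number of tetrahedra in a crystallization of $L(qr+1,q)$ is $4(q+r)$.

The argument in \cite{Sw} averages the Euler characteristics of certain subcomplexes and passes to surfaces by means of regular neighborhoods. It then calls on three outside results. Bredon and Wood's classification of the nonorientable surfaces in lens spaces \cite{BW} bounds the nonorientable components. A surjectivity theorem for the homology of two-vertex subcomplexes rules out sphere components. The upper bound comes from Basak and Datta \cite{BD}, who start from a group presentation, or from Casali and Cristofori \cite{CC}, who use branched covers of two-bridge links.

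We keep Swartz's idea of averaging and use none of these results. The average is read off from the cells of the surfaces themselves. The surfaces are connected, simply because every tetrahedron contains every vertex, so there are no components to sort out. Their genus is bounded by watching one number climb from $-q$ to $r$ in steps of size at most two. Finally, the extremal complex is a pair of stacks with $4r-2$ and $4q+2$ tetrahedra. Only textbook facts about surfaces, general position and genus one Heegaard splittings are assumed. Section \ref{notation} fixes conventions, and Section \ref{surfaces} contains these four steps and the theorem.

\section{Notation} \label{notation}

A {\it simplicial poset} $\Delta$ is a regular CW-complex whose closed cells are simplices. Different faces may have the same vertices. The number of $j$-dimensional faces is $f_j$. A {\it crystallization} of a closed three-manifold is a simplicial poset with four vertices which is homeomorphic to it. Cochains and cohomology have coefficients in $\ZZ/2\ZZ$.

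Suppose $\Delta$ is a closed three-manifold and $\psi$ is a $1$-cocycle. On any face $F$ we can write $\psi=\delta w$, where $w$ colors the vertices of $F$ with $0$ and $1$. The coloring is unique up to exchanging the colors. Extend $w$ to a real affine function on $F$ and take its level set at $1/2$. This set is empty if $w$ is constant, and otherwise is a single convex cell of dimension $\dim F-1$. These cells fit together to form a closed surface $S_\psi$, called a {\it discrete normal surface} in \cite{Spr}. It meets exactly the edges on which $\psi=1$. Hence it is {\it dual} to $[\psi]$: its mod $2$ intersection number with a loop is the value of $[\psi]$ on that loop. As usual in dimension three, we pass freely between the topological, PL and smooth categories.

Throughout, $q$ and $r$ are odd positive integers, $2k=qr+1$, and $L=L(2k,q)$. Let $T=\RR^2/(2\ZZ)^2$. A loop in $T$ has {\it class} $(x,y)\in\ZZ^2$ if it lifts to a path from $(0,0)$ to $(2x,2y)$, up to translation. The algebraic intersection number of two classes is their determinant. The vectors $(1,r)$ and $(0,1)$ form a basis of $\ZZ^2$, and
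$$(-q,1)=-q\,(1,r)+2k\,(0,1).$$
So $L$ is the union of two solid tori with common boundary $T$ whose meridians have classes $(-q,1)$ and $(1,r)$. The core of either one generates $\pi_1(L)=\ZZ/2k\ZZ$. We write $\phi$ for the unique nonzero element of $H^1(L)$.

The {\it grid triangulation} of $T$ is cut out by the horizontal lines, vertical lines and lines of slope one through the integer points. It has four vertices and is preserved by exchanging the two coordinates.

\section{The eight dual surfaces} \label{surfaces}

The first formula is due to Swartz \cite{Sw}. We obtain it by counting cells.

\begin{lemma} \label{average}
Let $\Delta$ be a simplicial poset which is a closed three-manifold. As $\psi$ runs over the cocycles in a fixed class of $H^1(\Delta)$, the average of $\chi(S_\psi)$ is $(4f_0-f_3)/8$.
\end{lemma}

\begin{proof}
Fix $\psi_0$ in the class and let $\psi=\psi_0+\delta u$, where $u$ is a uniformly random $0$-cochain. Then $\psi$ is uniformly distributed over the class. On a $j$-dimensional face, $\psi$ is the coboundary of a uniformly random coloring of the $j+1$ vertices. So that face contributes a $(j-1)$-cell to $S_\psi$ with probability $1-2^{-j}$, and the average of $\chi(S_\psi)$ is
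$$\tfrac12 f_1-\tfrac34 f_2+\tfrac78 f_3.$$
Now substitute $f_2=2f_3$ and $f_1=f_0+f_3$. The latter follows from $\chi(\Delta)=0$.
\end{proof}

\begin{lemma} \label{connected}
In a crystallization of $L$, the surface $S_\psi$ is connected for every cocycle $\psi$ representing $\phi$.
\end{lemma}

\begin{proof}
Otherwise $S_\psi$ is the disjoint union of two nonempty closed surfaces. Each is a union of cells of $S_\psi$, so they are $S_{\psi'}$ and $S_{\psi''}$ for nonzero cocycles with $\psi'+\psi''=\psi$. Since $H^1(L)=\{0,\phi\}$, one of these is a coboundary, say $\psi'=\delta u$ with $u$ nonconstant. Every tetrahedron contains all four vertices, so $S_{\psi'}$ meets every tetrahedron. But $S_\psi$ has at most one disk in each tetrahedron, which leaves nothing for $S_{\psi''}$.
\end{proof}

The next inequality is a special case of the theorem of Bredon and Wood \cite{BW}. That a band changes a slope by intersection number two goes back to Rubinstein \cite{Ru}, and the resulting tree of slopes is studied in \cite{Iw} and \cite{Bar}. Bounding genus by following level curves is also a familiar device; see, for instance, \cite{Jo}. In our situation one explicit function takes the place of the tree and its continued fractions, and the surface need not be incompressible.

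\begin{lemma} \label{genus}
If $S\subset L$ is a connected closed surface dual to $\phi$, then $\chi(S)\le 2-(q+r)/2$.
\end{lemma}

\begin{proof}
Sweep out $L$ by parallel copies $T_t$ of $T$, $0<t<1$, which shrink to the core with meridian $(-q,1)$ as $t\to0$ and to the other core as $t\to1$. By general position, $S$ meets thin neighborhoods of the cores in meridian disks, and on the rest of $S$ the height $t$ is a Morse function with distinct critical values. Since $\phi$ is nonzero on each core, the number of disks at each end is odd.

The mod $2$ class of $S\cap T_t$ is the same for all regular values $t$, so it is $(-q,1)\equiv(1,1)$. Hence $S\cap T_t$ contains essential curves of $T_t$. These are disjoint, so up to sign they have a common primitive class, the {\it slope} at level $t$. Both coordinates of the slope are odd. It starts at $(-q,1)$, ends at $(1,r)$, and can change only at critical values.

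Suppose the slope changes from $v$ to $v'$ at the level $c$, so $\det(v,v')\ne0$. Apart from disjoint circles, $S\cap T_c$ consists of one point or of a figure eight with loops $\alpha$ and $\beta$. A curve at a nearby level is trivial, or is parallel to one of the circles, or has class $i\alpha+j\beta$ with $|i|,|j|\le1$. Two such curves can have nonzero intersection number only if both are of the last kind. Therefore the figure eight is present and
$$0<|\det(v,v')|\le 2\,|\alpha\cdot\beta|\le2,$$
because $\alpha$ and $\beta$ have just one point in common. In particular they cross at that point, so $\alpha$ runs straight through the saddle. As we travel around $\alpha$, the side of $\alpha$ in $S$ on which $t>c$ switches at the saddle and nowhere else. Thus $\alpha$ is the core of a M\"obius band in $S$.

If the slope changes $N$ times, we get $N$ disjoint M\"obius bands. Replacing them by disks gives a connected closed surface of Euler characteristic $\chi(S)+N$. Hence $\chi(S)\le2-N$.

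To bound $N$, assign to each slope the number
$$H(x,y)=\begin{cases} y/x & \text{if } xy>0,\\ x/y & \text{if } xy<0.\end{cases}$$
Consider a change from $v=(x,y)$ to $v'=(x',y')$. If $xy$ and $x'y'$ have the same sign, then $|H(v)-H(v')|$ is $|\det(v,v')|$ divided by $|xx'|$ or by $|yy'|$, so it is at most $2$. If they have opposite signs, then $|xy'|+|x'y|=|\det(v,v')|\le2$. All four coordinates are then $\pm1$, and $|H(v)-H(v')|=2$. Since $H(-q,1)=-q$ and $H(1,r)=r$, we have $2N\ge q+r$.
\end{proof}

For the upper bound we use a four-vertex version of the layering of Jaco and Rubinstein \cite{JR}.

\begin{lemma} \label{stack}
For every integer $m\ne0,1$ there is a four-vertex simplicial poset $V_m$ with $|4m-2|$ tetrahedra which is a solid torus, has the grid triangulation of $T$ as its boundary, and has meridian $(1,m)$.
\end{lemma}

\begin{proof}
Consider the annulus $A=[0,1]\times\RR/2\ZZ$, with its four integer points as vertices. For $n\in\ZZ$, let $A_n$ be the triangulation of $A$ whose interior edges are the segments of slopes $n$ and $n+1$ which cross $A$ from $(0,0)$ and from $(0,1)$. The two edges of slope $n$ cut $A$ into two parallelograms, each with four distinct vertices. In each parallelogram $A_{n-1}$ uses one diagonal and $A_n$ uses the other. So placing one tetrahedron over each parallelogram gives a layer with bottom $A_{n-1}$ and top $A_n$. Its thickness is positive except over $\partial A$ and the edges of slope $n$.

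Let $V_m$ be the stack of the $|2m-1|$ layers between $A_0$ and $A_{2m-1}$. There are at least two layers, and edges of slopes $n$ and $n+1$ meet only on $\partial A$. So $V_m$ is the region $\{(a,z): a\in A,\ 0\le z\le h(a)\}$ for a continuous function $h$ which is positive on the interior of $A$ and zero on $\partial A$. This is a solid torus, and the part over the segment $[0,1]\times\{0\}$ is a meridian disk.

The boundary of $V_m$ consists of $A_0$ and $A_{2m-1}$, joined along $\partial A$. Map these to the left and right halves of $T$ by
$$(x,y)\mapsto(x,y)\qquad\text{and}\qquad (x,y)\mapsto\bigl(2-x,\ y+2m(1-x)\bigr),$$
respectively. The two maps agree on $\partial A$. The second one turns the slopes $2m-1$ and $2m$ into $1$ and $0$, so together they identify $\partial V_m$ with the grid triangulation. The boundary of the meridian disk becomes the path from $(0,0)$ through $(1,0)$ to $(2,2m)$, which has class $(1,m)$.
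\end{proof}

\begin{theorem}[Swartz \cite{Sw}] \label{main}
Let $q$ and $r$ be odd positive integers and let $2k=qr+1$. The minimum number of tetrahedra in a crystallization of $L(2k,q)$ is $4(q+r)$.
\end{theorem}

\begin{proof}
If $r>1$, glue $V_r$ to $V_{-q}$ along the grid triangulation, exchanging the coordinates on $\partial V_{-q}$. The meridians are then $(1,r)$ and $(-q,1)$. The result is a crystallization of $L$ with $(4r-2)+(4q+2)=4(q+r)$ tetrahedra. If $r=1$, use the standard crystallization, namely the join of two $4k$-gons divided by the action of $\ZZ/2k\ZZ$. It has four vertices and $(4k)^2/2k=4(q+1)$ tetrahedra.

Conversely, take any crystallization of $L$. By Lemmas \ref{connected} and \ref{genus}, every cocycle $\psi$ representing $\phi$ satisfies $\chi(S_\psi)\le2-(q+r)/2$. By Lemma \ref{average}, the average of the left side is $2-f_3/8$. Hence $f_3\ge4(q+r)$.
\end{proof}

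\begin{remark}
With four vertices there are exactly eight cocycles in the class $\phi$. Their surfaces are connected and nonorientable, and Lemma \ref{average} says that
$$f_3=\sum_{[\psi]=\phi}\bigl(2-\chi(S_\psi)\bigr).$$
The number of tetrahedra is therefore the total nonorientable genus of the eight surfaces. A crystallization of $L$ is minimal exactly when all eight have genus $(q+r)/2$.
\end{remark}

\end{document}
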